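# Welschinger invariants of real toric threefolds and hyperelliptic Hodge integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the genus 0 Welschinger invariants of toric threefolds whose real part is the compact torus through Hodge integrals over moduli spaces of complex hyperelliptic curves. These integrals are nonnegative. As a consequence we prove T. N. A. Nguyen's positivity conjecture for $(\mathbb CP^1)^3$, for every class and every number of conjugate pairs of points, and determine exactly when the invariants vanish. We also prove sharpness with at most three real points and a factorial lower bound.

## 1. Introduction and statement of the main results

T. N. A. Nguyen [Ng] extended the pencil method of J. Kollár [Ko] and E. Brugallé–P. Georgieva [BG] from $\mathbb CP^3$ to other del Pezzo threefolds. Her formula gives their Welschinger invariants as alternating sums of invariants of surfaces, so it does not tell when they are nonzero. Her tables led her to conjecture that the invariants of $(\mathbb CP^1)^3$ are nonnegative and vanish only in two known cases [Ng, Conjecture 1 and the statement following it].

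We prove this conjecture by identifying the signed real count with a complex intersection number. In this identification, $2g+1$ real points correspond to hyperelliptic curves of genus $g$.

**Some notation.** Let $X=(\mathbb CP^1)^3$, with the standard real structure written as $x\mapsto1/\bar x$ on each factor. Put $T=(\mathbb C^*)^3$ and $L=\mathbb RX=(S^1)^3$. We give $L$ the spin structure defined by its invariant trivialization. A real configuration has $r\ge1$ real points and $l$ conjugate pairs, and $m=r-1$. The determinant of three vectors is $[u,v,w]$.

### 1.1. Motivation and earlier work

Let $d=(d_1,d_2,d_3)$ be an effective class and let $k=d_1+d_2+d_3=r+2l$. The Welschinger invariant $W(d,l)$ counts the real rational curves of class $d$ through a generic real configuration, each with its spinor state $\pm1$ [W1]. With our spin structure the three lines have spinor state $+1$, as in [Ng]. The number $|W(d,l)|$ is a lower bound for the number of real curves.

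The known results on signs and growth mostly concern the two extreme values of $l$.

- With all or almost all points real, I. Itenberg, V. Kharlamov and E. Shustin [IKS] proved positivity, and logarithmic equivalence with Gromov–Witten invariants, for toric del Pezzo surfaces. E. Brugallé and G. Mikhalkin [BM] announced the analogue for $\mathbb CP^3$ in odd degree with $l=0$.
- With one real point, J.-Y. Welschinger [W2] determined the sign and proved sharpness for surfaces whose real part is a torus and for the ellipsoid threefold, among other cases.

For $X$, both [Ng] and the recursions of X. Chen and A. Zinger [CZ1, CZ2] compute any given $W(d,l)$ and show that it vanishes for even $k$. Their formulas contain terms of both signs.

### 1.2. Main results

**Theorem 1.1.** *For every effective class $d$ and every $l$ with $0\le 2l<k$, one has $W(d,l)\ge0$. Moreover $W(d,l)>0$ if and only if $k=1$, or $k$ is odd and $\max(d_1,d_2,d_3)<k/2$.*

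For odd $k$, this is also the condition for a complex rational curve of class $d$ to pass through $k$ generic points. So in odd degree, real curves exist through every generic real configuration as soon as complex curves exist. In even degree some configurations lie on no real curve [Ng, Theorem 1.5].

Theorem 1.1 follows from a statement about curves in $T$ with arbitrary asymptotic directions. Let $V=(v_1,\dots,v_k)$ be vectors of $\mathbb Z^3$. In Section 2 we define the signed number $N(V;l)$ of real curves
$$t\longmapsto x\prod_{i=1}^k\Big(\frac{t-a_i}{t-\bar a_i}\Big)^{v_i},\qquad x\in L,\quad a_i\in\mathbb C\setminus\mathbb R,$$
through a generic real configuration of $k$ points.

Suppose $k=2g+1$. Let $\overline H_{g,k}$ be the compactified moduli stack of hyperelliptic curves $(C,\iota)$ of genus $g$ with ordered Weierstrass points and $k$ further marked points $a_i$. Over the locus of compact type, the cube of the universal Jacobian has the section $s_V=\sum v_i\otimes(a_i-\iota a_i)$. Set
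$$I(V)=16^{-g}\int_{\overline H_{g,k}}\lambda_g\cdot s_V^*[0],$$
where $[0]$ is the zero section and $\lambda_g$ is the top Chern class of the Hodge bundle.

Call a tuple $V$ of $2g+1$ nonzero vectors *admissible* if $g=0$, or if $V$ spans $\mathbb R^3$ and no line contains more than $g$ of its vectors.

**Theorem 1.2.** *Let $V$ consist of $2g+1$ nonzero vectors, and let $0\le l\le g$.*

1. *$N(V;0)=I(V)$.*
2. *$N(V;l)$ is an explicit combination, with nonnegative integer coefficients, of integrals $I(V')$ of genus $g-l$.*
3. *$N(V;l)\ge0$, and $N(V;l)>0$ if and only if $V$ is admissible.*

**Theorem 1.3.**

1. *If $r\in\{1,3\}$, there is a nonempty open set of real configurations in $X$ that lie on exactly $W(d,l)$ real rational curves of class $d$.*
2. *There is a constant $C$ such that, for $d=(n,n,n)$ with $n$ odd and for every $l$ with $0\le2l<k$,*
$$W(d,l)\ \ge\ k^{\,k-l}e^{-Ck}.$$
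*In particular, $\log W(d,l)\sim\log \mathrm{GW}_X(d)$ for these classes when $l=o(k)$.*

Section 2 defines $N(V;l)$ and proves two relations for it. Section 3 identifies $N(V;0)$ with $I(V)$ and bounds $I(V)$ from below. Section 4 compares our signs with spinor states. The theorems are proved in Section 5. Section 6 treats a del Pezzo threefold of degree 4 and gives examples.

## 2. Real rational curves in the torus

### 2.1. The signed count

Following J. Solomon [So], we view the signed count as the degree of an evaluation map. In this section the $v_i$ may be zero.

Let $M=M_{k,r,l}$ be the space, modulo $PGL_2(\mathbb R)$, of distinct points on $\mathbb CP^1$ consisting of real points $t_0,\dots,t_m$, of $k\ge1$ pairs $(a_i,\bar a_i)$, called punctures, and of $l$ pairs $(q_h,\bar q_h)$. Normalize by $t_0=\infty$ and $a_1=\mathrm i$, and put
$$f(t)=\prod_i\Big(\frac{t-a_i}{t-\bar a_i}\Big)^{v_i},\qquad \mathrm{ev}=\big(f(t_1),\dots,f(t_m),f(q_1),\dots,f(q_l)\big).$$
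The target of $\mathrm{ev}$ is $L^m\times T^l=(L^r\times T^l)/L$, with the product orientation. It has the dimension of $M$ exactly when $k=r+2l$. Writing $d^2a=d\operatorname{Re}a\wedge d\operatorname{Im}a$, orient $M$ by
$$o_M=dt_1\wedge\dots\wedge dt_m\wedge\bigwedge_{i\ge2}\frac{d^2a_i}{\operatorname{Im}a_i}\wedge\bigwedge_hd^2q_h .$$

**Lemma 2.1.** *Each of the following operations changes the orientations of $M$ and of the target by the same sign:*

- (a) *permuting $t_0,\dots,t_m$;*
- (b) *replacing $(a_i,v_i)$ by $(\bar a_i,-v_i)$ for some $i\ge2$, or replacing $q_h$ by $\bar q_h$;*
- (c) *when $k=r+2l$, normalizing with another $a_i$ or $\bar a_i$ in place of $a_1$.*

*Proof.* (a) Put $\vartheta(t)=\arg\frac{t-a_1}{t-\bar a_1}$. The form $dt_1\wedge\dots\wedge dt_m$ is a positive multiple of $\bigwedge_jd(\vartheta(t_j)-\vartheta(t_0))$. So both orientations change by the sign of the permutation.

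(b) The first operation preserves both orientations, and the second reverses both.

(c) Write a configuration with $t_0=\infty$ as the image of a normalized one under $t\mapsto\lambda t+\mu$. The form obtained from the formula for $o_M$ by including $i=1$ is symmetric in the punctures, and it equals $\lambda^{m+k+2l-2}d\mu\wedge d\lambda\wedge o_M$. The exponent is odd. A change of normalization is a right translation on the affine group, and $d\mu\wedge d\lambda/\lambda$ is right invariant. ∎

**Definition 2.2.** Let $k=r+2l$. The *sign* of a regular point of $\mathrm{ev}$ is $(-1)^{\lfloor m/2\rfloor}$ times the sign of the Jacobian. The number $N(V;l)$ is the sum of the signs over a generic fibre. We write $N(V)=N(V;0)$.

Let $\overline M$ be the real Deligne–Mumford compactification, a closed manifold. Each factor of $f(t_j)$ is a cross-ratio of modulus one. Hence the map $\mathrm{ev}_L=(f(t_j))_j$ extends smoothly to $\overline M$. We need two local descriptions.

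*Non-real nodes.* The non-real components of a stable curve form pairs of conjugate trees. Choose one tree in each pair, and use (b) so that the chosen trees contain no $\bar q_h$. For a node $e$ of a chosen tree, including the node attaching it, let $z_e\in\mathbb C$ be the smoothing parameter. Let $v_e$ be the sum of the vectors beyond $e$, where $\bar a_i$ carries $-v_i$. The orders of vanishing of cross-ratios give
$$f(q_h)=u_h\prod_{e\text{ between }t_0\text{ and }q_h}z_e^{\,v_e},\tag{2.1}$$
with $u_h$ smooth and $T$-valued. We abbreviate these $l$ equations as $u\,z^A$, where $A$ is the matrix of exponents.

*One real node.* Let the two sides carry $(k',r',l')$ and $(k'',r'',l'')$ points. Suppose the first side contains $t_0$ and $a_1$, its real points are numbered first, and $k''\ge1$. Write the points of the second side as $t_*+\epsilon\,y$. Here the $y$ form a normalized point of $M''=M_{k'',r''+1,l''}$, with the node at infinity. With $M'=M_{k',r',l'}$, substitution gives
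$$o_M=\epsilon^{\,k''+r''+2l''-2}\,dt_*\wedge d\epsilon\wedge o_{M'}\wedge o_{M''}.\tag{2.2}$$

**Proposition 2.3.** *The number $N(V;l)$ does not depend on the generic fibre, nor on the order and signs of the $v_i$. It vanishes for even $k$. For $k=2g+1$ one has $N(2V)=2^{6g}N(V)$.*

*Proof.* Consider the limits of $\mathrm{ev}$ along sequences that tend to a boundary stratum $S$.

Suppose $S$ has $s\ge1$ pairs of non-real nodes, so that its codimension is at least $2s$. By (2.1), a limit in $L^m\times T^l$ can exist only if $\operatorname{rank}A\le s-1$. The limits then form a set of dimension at most $\dim S+2s-2\le\dim M-2$. Strata with only real nodes, and at least two of them, have codimension at least two.

Suppose $S$ has a single real node, and one side has $k'<r'+2l'$. If $k'\ge1$, the images of the marked points on that side depend on at most $2k'+r'+2l'$ parameters out of $3r'+6l'$. If $k'=0$, these images are real and coincide, and $r'+2l'\ge2$. In both cases $\mathrm{ev}(S)$ has codimension at least two.

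On the remaining strata $k''=r''+2l''$. The exponent in (2.2) is then even, so the orientation extends across them. After adding these strata, $\mathrm{ev}$ is a proper map of oriented manifolds over the complement of a closed semialgebraic set of codimension at least two. This complement is connected, so the degree is well defined.

The symmetries follow from Lemma 2.1. Conjugating all the $a_i$, with $V$ fixed, preserves the orientation of $M$ and replaces $f$ by $1/f$. Inversion has degree $(-1)^m$ on the target, so $N(V;l)=0$ for even $k$. Finally, doubling $V$ composes $\mathrm{ev}$ with the squaring map of $L^{2g}$. ∎

**Lemma 2.4.** *One has $N(v)=1$ and $N(u,v,w)=[u,v,w]^2$. In both cases every point of a generic fibre has sign $+1$.*

*Proof.* For $k=1$ the space $M$ is a point.

Take $V=(e_1,e_2,e_3)$ and renormalize by $t_1=0$, $t_2=1$. Then $o_M$ is a positive multiple of $\bigwedge_{i=1}^3d^2a_i/\operatorname{Im}a_i$. Each coordinate of $f$ is a Möbius map, so a generic fibre is one point. The arguments of the $i$-th coordinates of $f(0)$ and $f(1)$ are $2\arg a_i$ and $2\arg(a_i-1)$. The form $d\arg a\wedge d\arg(a-1)$ is a positive multiple of $d^2a/\operatorname{Im}a$. Reordering the six coordinates of $L^2$ gives the sign $-1$, which cancels $(-1)^{\lfloor m/2\rfloor}$.

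For general $V$, compose with the endomorphism of $L^2$ defined by $(u,v,w)$ on each factor. Its determinant is $[u,v,w]^2$. ∎

### 2.2. A WDVV relation

The following is a version for $T$ of the first open WDVV equation of [CZ1]. We give a direct proof.

**Proposition 2.5.** *Let $R$ be a tuple of $m$ vectors, with $m$ even. Then*
$$N(v+w,R)+N(v-w,R)=2\!\!\sum_{R=R_1\sqcup R_2}\!\left[\binom m{|R_1|}N(v,R_1)N(w,R_2)-\binom m{|R_1|+2}N(v,w,R_1)N(R_2)\right].\tag{2.3}$$
*The sum runs over splittings of the index set of $R$.*

*Proof.* Work on $M=M_{m+2,m+1,0}$ with $V=(v,w,R)$. It has dimension $3m+2$. Let $\mathrm{vol}$ be the pullback of the invariant volume form of mass one on $L^m$. Put
$$\gamma=\frac1{2\pi}\,d\arg\zeta,\qquad \zeta=\frac{(a_2-a_1)(t_0-\bar a_1)}{(a_2-\bar a_1)(t_0-a_1)} .$$
The closed form $\gamma\wedge\mathrm{vol}$ is smooth on the oriented real blow-up of $\overline M$ along its boundary strata. We apply Stokes' formula there.

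A stratum with one pair of non-real nodes contributes only if $\zeta=0$ or $\infty$ on it. If three or more punctures lie beyond the node, then $\mathrm{vol}$ is pulled back from a space of dimension less than $3m$ and vanishes. This leaves the collisions $a_2=a_1$ and $a_2=\bar a_1$. From one to the other, both the winding of $\zeta$ and the orientation $d^2a_2/\operatorname{Im}a_2$ change sign. So the sum of the degrees of $\mathrm{ev}$ for $(v+w,R)$ and $(v-w,R)$ equals the integral of $\gamma\wedge\mathrm{vol}$ over the faces with one real node.

On such a face, let the first side be the one containing $a_1$. There are three cases with no contribution.

- If $k'<r'$ or $k''<r''$, then $\mathrm{vol}$ vanishes, by the parameter count in Proposition 2.3.
- If $k''=r''$ and $r'=0$, then $k'=1$ and $\zeta$ is constant.
- If $k''=r''$ and $r'\ge1$, the faces $\epsilon\to0^\pm$ cancel, by (2.2) and Lemma 2.1(a).

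The remaining case is $k'=r'$ and $k''=r''+1$. By Lemma 2.1(a) we may use (2.2). Its exponent is odd, so both faces have the orientation $dt_*\wedge o_{M'}\wedge o_{M''}$. The form $\mathrm{vol}$ has a factor of top degree on $M'$. Modulo forms from $M'$,
$$\gamma=\nu\,\frac{d\vartheta(t_*)}{2\pi}.$$
Here $\nu=1$ if the second side contains $a_2$ but not $t_0$, $\nu=-1$ if it contains $t_0$ but not $a_2$, and $\nu=0$ otherwise. The two faces therefore contribute $2\nu$ times the product of the degrees of the two sides.

The binomial coefficients count the distributions of $t_1,\dots,t_m$. Only tuples of odd length contribute, and for them the signs $(-1)^{\lfloor m/2\rfloor}$ multiply. This gives (2.3). ∎

### 2.3. Removing the conjugate pairs

We now send the non-real points to a tropical limit, in the spirit of [Mi, NS], and keep the real points fixed.

A *forest* $\Gamma$ consists of $r$ rooted trivalent trees. Its leaves carry the labels $a_1,\dots,a_k,q_1,\dots,q_l$, each used once and possibly barred. Each tree is taken up to conjugation of all its labels, and may consist of a single edge.

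A forest has $k+l-r=3l$ *inner* edges, meaning edges that do not end at a leaf. Define $v_e$ as above, and let $V_\Gamma$ be the tuple of vectors of the $r$ root edges. Define $A_\Gamma:\mathbb R^{3l}\to(\mathbb R^3)^l$ by
$$A_\Gamma(\ell)_h=\pm\sum_{e}\ell_ev_e ,$$
where $e$ runs over the inner edges between the root and $q_h$ or $\bar q_h$. The sign is $-$ when the label is barred.

Fix $\xi\in(\mathbb R^3)^l$ with $\mathbb Q$-linearly independent coordinates. Put $\mu_\xi(\Gamma)=|\det A_\Gamma|$ if $\xi\in A_\Gamma(\mathbb R_{>0}^{3l})$, and $\mu_\xi(\Gamma)=0$ otherwise.

**Proposition 2.6.** *One has*
$$N(V;l)=\sum_\Gamma\mu_\xi(\Gamma)\,N(V_\Gamma).\tag{2.4}$$
*If $r\in\{1,3\}$, then over some nonempty open set all points of the fibres of $\mathrm{ev}$ have sign $+1$.*

*Proof.* Consider the fibre over $(p,\,y\,e^{-\rho\xi})$, where $p\in L^m$ is generic, $y\in T^l$ and $\rho\to+\infty$.

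Let a sequence of solutions converge to a point $x$ of a stratum $S$. By (2.1),
$$\rho\xi=A(-\log|z_e|)+O(1).\tag{2.5}$$
Since $\xi$ lies in no proper rational subspace, $A$ has rank $3l$. Hence $\dim S\le\dim M-6l=3m$. Since $p=\mathrm{ev}_L(x)$ is generic, equality holds and $\mathrm{ev}_L|_S$ is a local diffeomorphism at $x$.

It follows that there is no real node and that every non-real component is trivalent. Thus $S\cong M_{r,r,0}$ is given by a forest $\Gamma$, and $x$ is a solution for $V_\Gamma$. By (2.5), $\ell=A_\Gamma^{-1}\xi$ has positive coordinates.

Conversely, fix such $\Gamma$ and $x$. By Lemma 2.1 we may assume that all $a_i$ and $q_h$ lie in the upper half-plane. Substitute $z_e=e^{-\rho\ell_e}\tilde z_e$. By (2.5), the solutions near $x$ have $\tilde z$ in a compact subset of $(\mathbb C^*)^{3l}$. There the equations converge in $C^1$ to
$$\mathrm{ev}_L(x')=p,\qquad u(x')\,\tilde z^{A}=y,\qquad x'\in S.$$
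These have $|\det A_\Gamma|$ nondegenerate solutions with $x'=x$.

One puncture from each tree, together with the $z_e$, gives holomorphic coordinates for the non-real points. So $o_M$ is a positive multiple of $o_S\wedge\bigwedge d^2z_e$. As $\tilde z\mapsto\tilde z^A$ is holomorphic, each solution has the sign of $x$. This proves (2.4).

The argument is locally uniform in $(p,y)$, so the last assertion follows from Lemma 2.4. ∎

## 3. Real rational curves and hyperelliptic curves: Relationship

### 3.1. The Hodge integrals

We take for $\overline H_{g,n}$ the smooth stack of admissible double covers with $2g+2$ ordered branch points and $n$ further marked points, each with a chosen preimage $a_i$. It has dimension $2g-1+n$. The map $\pi:\overline H_{g,n}\to\overline M_{0,2g+2+n}$ has degree $2^{n-1}$.

A cover is of compact type unless some node of the base has an even, nonzero number of branch points on each side. On a cover of compact type, contract the rational tails exchanged by $\iota$. Then $a_i-\iota a_i$ has degree zero on every component, which defines $s_V$.

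On a boundary divisor of non-compact type the Hodge bundle has a trivial quotient, so $\lambda_g$ vanishes there. Hence $\lambda_g$ pairs with rational Chow classes of the compact type locus, and $I(V)$ is well defined. We put $I(V)=0$ for tuples of even length.

On a principally polarized abelian scheme of relative dimension $g$, let $\theta$ be the symmetric theta class trivialized along the zero section. Then
$$[0]=\theta^g/g!\tag{3.1}$$
in the rational Chow ring ([DM]; see [GZ, Introduction]). Multiplication by $2$ pulls $\theta$ back to $4\theta$, so $I(2V)=2^{6g}I(V)$.

WDVV relations on spaces of covers are a standard tool for such integrals; see [BGP].

**Lemma 3.1.** *The numbers $I(V)$ satisfy (2.3). Moreover $I(v)=1$ and $I(u,v,w)=[u,v,w]^2$.*

*Proof.* The stack $\overline H_{0,1}$ is a point. The class $\lambda_1$ has degree $1/4$ on $\overline H_{1,0}$. On the cube of an elliptic curve, $s_V$ has degree $2^6[u,v,w]^2$. This gives the two values.

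Now let $m=2g$, $n=m+2$ and $V=(v,w,R)$. Let $b_0,b_1$ be two of the branch points. Pull back the relation $(a_1a_2|b_0b_1)=(a_1b_0|a_2b_1)$ from $\overline M_{0,4}$ and pair it with $16^{-g}\lambda_gs_V^*[0]$. Two kinds of boundary divisor $D$ of $\overline M_{0,2g+2+n}$ contribute.

Suppose one side of $D$ has no branch point. The class is then pulled back from the other side, so the unbranched side must carry only $a_1$ and $a_2$. By comparison of degrees, $\pi^*D$ consists of two reduced copies of $\overline H_{g,n-1}$, on which $a_2=a_1$ and $a_2=\iota a_1$. They contribute $I(v+w,R)+I(v-w,R)$.

Suppose the two sides have $2g_1+1$ and $2g_2+1$ branch points and carry tuples $V_1,V_2$ of lengths $n_1,n_2$. Comparison of degrees gives $\pi^*D=2[\overline H_{g_1,n_1}\times\overline H_{g_2,n_2}]$. The Jacobian, the section and $\lambda_g$ all split as products. The contribution is $2I(V_1)I(V_2)$ if $n_i=2g_i+1$ for both $i$, and zero otherwise for dimension reasons.

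Distributing the other $m$ branch points gives the binomial coefficients of (2.3). ∎

**Proposition 3.2.** *$N(V)=I(V)$ for every $V$.*

*Proof.* Both sides vanish for even length, and they agree for $g\le1$. Let $g\ge2$, assume equality in smaller genus, and put $\delta=N-I$. Subtracting the two relations (2.3) gives
$$\delta(v+w,R)+\delta(v-w,R)=2\delta(v,R)+2\delta(w,R).$$
Hence $\delta(0,R)=0$ and $\delta(2v,R)=4\delta(v,R)$. By symmetry, $\delta(2V)=2^{4g+2}\delta(V)$. But also $\delta(2V)=2^{6g}\delta(V)$, and $6g\neq4g+2$. ∎

### 3.2. Nonnegativity

Let $n=2g+1\ge3$. Work locally on the compact type locus, with normalized differentials $\omega_1,\dots,\omega_g$ and period matrix $\tau$. Lift $s_V$ to $z=(z^1,z^2,z^3)\in(\mathbb C^g)^3$, and put
$$\beta^\nu=(\operatorname{Im}\tau)^{-1}\operatorname{Im}z^\nu,\qquad \alpha^\nu=dz^\nu-d\tau\,\beta^\nu .$$
For $u\in\mathbb C^g$, let $\Delta$ be the wedge product of the $4g$ one-forms $\alpha^\nu_j$ and $(d\tau\,u)_j$. It is a form of top holomorphic degree, and $|\Delta|^2$ denotes the associated density. Let $\mathbb E_u$ be the mean over the centred complex Gaussian $u$ with covariance $(\operatorname{Im}\tau)^{-1}$.

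**Proposition 3.3.** *One has*
$$I(V)\ \ge\ (64\pi)^{-g}\int\det(\operatorname{Im}\tau)^{-4}\,\mathbb E_u|\Delta|^2\ \ge\ 0,\tag{3.2}$$
*where the integral is over the compact type locus.*

*Proof.* The class $\theta$ carries a smooth metric whose Chern form is the Betti form $b$ (see [DGH, §2]). Its pullback $b_\nu$ by the component $s_\nu$ of $s_V$ is $\frac{\mathrm i}2\,{}^t\alpha^\nu\wedge(\operatorname{Im}\tau)^{-1}\overline{\alpha^\nu}$.

At a point where $\operatorname{Im}\tau=1$, the Chern matrix of the Hodge metric has entries $\frac1{4\pi}\sum_p\frac{\mathrm i}2d\tau_{ip}\wedge d\bar\tau_{jp}$. Expand its determinant, apply Wick's formula, and make a real change of basis. The top Chern form becomes
$$c_g=(4\pi)^{-g}\det(\operatorname{Im}\tau)^{-1}\,\mathbb E_u\bigwedge_j\tfrac{\mathrm i}2(d\tau\,u)_j\wedge\overline{(d\tau\,u)_j}.$$
By (3.1), it remains to prove that
$$\int\lambda_g\prod_\nu(s_\nu^*\theta)^g\ \ge\ \int c_g\wedge\prod_\nu b_\nu^{\,g}.\tag{3.3}$$

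Replace the stack by a smooth projective alteration $Y$. Let $Y^\circ$ be its compact type locus and $\mathcal J\to Y^\circ$ the Jacobian. For a sufficiently ample class $a$ on $Y^\circ$, the class $4\theta+a$ is the pullback of the hyperplane class under a morphism $\phi:\mathcal J\to\mathbb P^N$.

For $j\ge1$, let $h_{j,\nu}$ be the pullback of the Fubini–Study form by $\phi\circ(js_\nu)$. These forms are smooth and semipositive on some compactification of $Y^\circ$ with normal crossing boundary. On such a compactification, the Chern forms of the Hodge metric are integrable and represent the Chern classes of the extended Hodge bundle [CKS, Corollary 5.23]. Therefore
$$\int\lambda_g\prod_\nu(4j^2s_\nu^*\theta+a)^g=\int_{Y^\circ}c_g\wedge\prod_\nu h_{j,\nu}^{\,g},\tag{3.4}$$
and the integrand on the right is nonnegative.

Write $\phi^*\omega_{FS}=4b+\omega_a+dd^c\varphi$, with $\omega_a$ a Chern form of $a$ and $\varphi$ smooth on $\mathcal J$. The function $\varphi$ is bounded over compact subsets of $Y^\circ$. So $h_{j,\nu}/4j^2$ has local potentials converging uniformly to those of $b_\nu$. The wedge products then converge weakly [De, Chapter III, Corollary 3.6].

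Multiply the integrand of (3.4) by a compactly supported cutoff, divide by $(4j^2)^{3g}$, and let $j\to\infty$. Letting the cutoff increase to $1$ gives (3.3). ∎

### 3.3. Nonvanishing

The monodromy argument below is modelled on the study of Betti maps in [ACZ].

**Proposition 3.4.** *If $V$ is admissible, then $I(V)>0$.*

*Proof.* We may assume $g\ge1$. By (3.2), it suffices to find a point where $\Delta\neq0$.

Fix a smooth curve $C$ with universal cover $\tilde C$. Regard $\Delta=\Delta(a,\beta,u)$ as a holomorphic function of independent variables $a\in\tilde C^n$, $\beta$ and $u$. It is polynomial in $\beta$ and $u$.

Suppose that it vanishes whenever $\beta=(\operatorname{Im}\tau)^{-1}\big(z(a)-\overline{z(a)}\big)/2\mathrm i$. By the identity theorem, it still vanishes when $\overline{z(a)}$ is replaced by $\overline{z(a')}$, for any $a'$. Let $a'$ run over the deck translates of $a$. Since $V$ spans $\mathbb R^3$, the values $z(a')$ are Zariski dense. So $\Delta(a,\beta,u)$ vanishes identically. We show that this is false.

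Identify $\Omega=H^0(\omega_C)$ with the polynomials of degree at most $g-1$. Identify the cotangent space of $\overline H_{g,0}$ at $C$ with the space $\Omega_2$ of polynomials of degree at most $2g-2$. By Rauch's formula, $d\tau_{ij}$ is the product $\omega_i\omega_j$, up to a constant that we absorb. View $\beta$ in $\Omega^3$ and $u$ in $\Omega$. Then $\Delta\ne0$ means that
$$(\kappa,\eta)\longmapsto\kappa(dz)-\langle\kappa,\beta\rangle+\eta u$$
is injective on $\Omega^3\oplus\Omega$. This covector vanishes on the directions that move the marked points exactly when $\kappa$ belongs to
$$K=\{\kappa\in\Omega^3:\langle\kappa(a_i),v_i\rangle=0\text{ for all }i\}.$$

A family of vectors splits into $g$ independent subfamilies if every subspace of dimension $e$ contains at most $ge$ of them [Ho]. This applies to $V$. Place the points of the $j$-th subfamily at the $j$-th of $g$ general points of $C$. The $2g+1$ conditions defining $K$ are then independent, so $\dim K=g-1$.

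For $\kappa\neq0$, the equation $\langle\kappa,\beta\rangle=0$ imposes at least $g$ linear conditions on $\beta$. Since $\dim\mathbb PK=g-2$, the map $\kappa\mapsto\langle\kappa,\beta\rangle$ is injective on $K$ for general $\beta$. After multiplying $\beta$ by a large number, $\kappa\mapsto\kappa(dz)-\langle\kappa,\beta\rangle$ embeds $K$ as a subspace $K'\subset\Omega_2$.

Choose $u\ne0$ vanishing at $g-1$ points that impose independent conditions on $K'$. Then $K'\cap u\Omega=0$, so $\Delta\neq0$. ∎

### 3.4. A factorial lower bound

Let $\operatorname{Aut}V$ be the group of permutations that preserve the tuple $V$.

**Proposition 3.5.** *For every finite set $F\subset\mathbb Z^3$ there is $c>0$ with the following property. Suppose that a tuple $V$ of vectors of $F$ splits into a basis $V_1$ of $\mathbb R^3$ and independent pairs $V_2,\dots,V_g$, with $V_{i-1}\not\subset\operatorname{span}V_i$. Then*
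$$I(V)\ge c^{\,g}\,(2g+2)!\,|\operatorname{Aut}V|.$$

*Proof.* In this proof, "bounded" and "fixed" mean independent of $g$ and $V$.

*Step 1: a polydisc.* Consider the curves
$$y^2=t\prod_{i=1}^g(t-s_i)(t-\mu_is_i),\qquad s_1=1,\quad s_{i+1}=\epsilon_i^2s_i .$$
At $\epsilon=0$ we get a chain of elliptic curves $E_i:y^2=x(x-1)(x-\mu_i)$, with $x=t/s_i$. The point $x=0$ of $E_i$ is glued to the point $x=\infty$ of $E_{i+1}$.

Put the marked points of $V_i$ on $E_i$, near fixed positions to be chosen in Step 3, and take $\mu_i$ near $2$. The $4g$ parameters $\mu_i,\epsilon_i,x(a)$ range over a polydisc of fixed radius, which maps to the compact type locus. We use a symplectic basis adapted to the chain.

*Step 2: uniform estimates.* For a real vector $p\ne0$, the function ${}^tp\,\tau p$ takes values in the upper half-plane. By the Schwarz lemma, $\tau$ and $(\operatorname{Im}\tau)^{-1}$ have bounded Euclidean operator norm on the polydisc of half the radius. So the $\omega_j$ have bounded $L^2$-norm. Hence the integrals $\int_{\iota a}^a\omega_j$, taken along fixed paths away from the necks, are bounded.

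The entry $\tau_{ij}$, and the integral of $\omega_j$ for a point on $E_i$, vanish as soon as one $\epsilon$ between $i$ and $j$ vanishes. By the Schwarz lemma again, they are $O(2^{-|i-j|})$ once the radius is halved again.

Thus $z$ and $\tau$ are bounded for the sup norm and its operator norm. By Cauchy's estimates, so are their first two derivatives on a smaller polydisc. A Neumann series bounds $(\operatorname{Im}\tau)^{-1}$ in the same norm. Let $D$ be the matrix of the $4g$ one-forms in $\Delta$. For these norms and bounded $u$, it is therefore Lipschitz in the parameters and in $u$, with a bounded constant.

*Step 3: the centre.* Take $u=(1,\dots,1)$. We use the first-order plumbing formula [Ya]. To first order in $\epsilon$, the form $\omega_i$ is unchanged on $E_i$. On $E_{i\pm1}$ it is the corresponding $\epsilon$ times a nonzero differential with a double pole at the node. On the other components it vanishes. Writing $\alpha_i=(\alpha_i^\nu)_\nu$, we get at the centre
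$$\alpha_i=\sum_{a\in E_i}c_av_a\,dx(a)+w_i\,d\mu_i\pm\!\!\sum_{a\in E_{i-1}}\!\!\psi_0(a)v_a\,d\epsilon_{i-1}\pm\!\!\sum_{a\in E_{i+1}}\!\!\psi_\infty(a)v_a\,d\epsilon_i,$$
$$(d\tau\,u)_i=c'\,d\mu_i+c''(\pm d\epsilon_{i-1}\pm d\epsilon_i).$$
Here $c_a$ and $c'$ are nonzero, and $w_i$ lies in the complex span of $V_i$. The functions $\psi_0$ and $\psi_\infty$ have a simple pole at $x=0$ and $x=\infty$ respectively, and are bounded away from it.

For $i\ge2$, apply to $\alpha_i$ a unit covector that annihilates $V_i$. The result has the form $p_i\,d\epsilon_{i-1}+p_i'\,d\epsilon_i$, with $p_g'=0$. Choose one vector of $V_{i-1}$ outside $\operatorname{span}V_i$. Fix the positions of all unchosen points, and then put each chosen point at a fixed position close enough to $x=0$. We obtain $|p_i|\ge2|p_i'|+1$.

We can now solve with bounded norm for the $d\epsilon_i$, then for the $d\mu_i$, and then for the $dx(a)$. So $D^{-1}$ is bounded at the centre.

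*Step 4: conclusion.* By Step 2, $D^{-1}$ stays bounded when the parameters and $u$ range over polydiscs of fixed radius. There $|\det D|\ge c_1^g$. So the integral of the density in (3.2) over the parameter polydisc $U$ is at least $c_2^g$.

This density is invariant under $G=S_{2g+2}\times\operatorname{Aut}V$. The generic fibres of $G\times U\to\overline H_{g,n}$ have at most $C^g$ points. Indeed, once we choose the branch points placed at $0$ and $\infty$, the ordering by $|t|$ determines the handle of every other point. Only a bounded number of choices per handle remains. The proposition follows from (3.2). ∎

## 4. The sign problem

Let $k$ be odd. We recall the spinor state of a real immersed curve with normal bundle $\mathcal O(k-1)^2$ [W1, §2.2]. Along the real part, the tangent line and a real line subbundle of degree $k-1$ give a loop of frames of $TL$. For our spin structure, the spinor state is $+1$ exactly when this loop is contractible in $SO_3$.

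The framing in [Ng] agrees with this one up to a full twist made on all curves at once. Since $k$ is odd, such a twist is absorbed by normalizing the spin structure on the three lines.

Suppose $k\ge3$ and all $v_i\neq0$. Write
$$\frac{f'}{\mathrm if}=\frac P\Pi,\qquad \Pi=\prod_i(t-a_i)(t-\bar a_i),$$
where $P$ is a triple of real binary forms of degree $2k-2$. Take any toric compactification in which the curve meets the boundary transversally. If $P$ has no zero, the normal bundle there is
$$\mathcal N_P=\mathcal O^3/P\cdot\mathcal O(2-2k).$$

Let $\mathcal R(P)$ be the determinant of the map $Q\mapsto Q\cdot P$, from triples of forms of degree $k-2$ to forms of degree $3k-4$. It has degree $3k-3$ in $P$. It is nonzero exactly when $P$ has no zero and $\mathcal N_P\cong\mathcal O(k-1)^2$. This holds exactly when $P=Q_1\times Q_2$ for triples $Q_1,Q_2$ of degree $k-1$ that are independent at every point of $\mathbb CP^1$. Such a pair is a $\mu$-basis in the sense of [CSC].

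**Lemma 4.1.** *The Jacobian of $\mathrm{ev}$ at $x\in M$ equals $c(x)\mathcal R(P)$, where $c(x)\neq0$ and the sign of $c(x)$ depends only on $k$ and $l$.*

*Proof.* First we show that the complex hypersurface $\{\mathcal R=0\}$ is irreducible. Each of its points $P$ satisfies $Q\cdot P=0$ for some $Q$ without zeros, of degree $\mu\le k-2$. For fixed $\mu$, the pairs $([Q],P)$ form a vector bundle of rank $4k-2-\mu$ over an open subset of $\mathbb P^{3\mu+2}$. Only $\mu=k-2$ reaches the dimension $6k-4$ of the hypersurface.

The differential of $\mathrm{ev}$ is given by
$$\frac{\delta f(t)}{\mathrm if(t)}=\frac{P(t)}{\Pi(t)}\,\delta t-G(t),\qquad G(t)=\sum_{\Pi(a)=0}\frac{P(a)}{\Pi'(a)}\,\frac{\delta a}{t-a}.$$
For fixed $x$, this formula makes sense for arbitrary $P$. Its determinant $J_x(P)$ is homogeneous of degree $3m+6l=3k-3$.

Let $P$ be complex with $\mathcal R(P)\ne0$, and take a vector in the complexified kernel. Then $G$ defines a regular section of $\mathcal N_P=\mathcal O(k-1)^2$ that vanishes at the $k$ points $t_j,q_h,\bar q_h$. This section is zero, so $G=hP/\Pi$ with $\deg h\le1$ and $h(a)=\delta a$. The normalization gives $h(\pm\mathrm i)=0$. So $h=0$ and the vector is zero.

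Hence the zero set of $J_x$ lies in $\{\mathcal R=0\}$. By irreducibility and equality of degrees, $J_x=c(x)\mathcal R$ with $c(x)\neq0$.

The sign of $c$ is locally constant. It is preserved by permutations of $t_1,\dots,t_m$ and by the operations of Lemma 2.1(b). These act transitively on the components of $M$. ∎

**Lemma 4.2.** *On $\{\mathcal R\ne0\}$, the product of the spinor state and the sign of $\mathcal R(P)$ depends only on $k$.*

*Proof.* Write $P=Q_1\times Q_2$ and use the subbundle $\ker Q_1\subset\mathcal N_P$. The spinor state is then the homotopy class of the loop of 2-frames $(Q_1,Q_2)$ over $\mathbb RP^1$.

In the vector space of all pairs, those that are dependent somewhere form an irreducible hypersurface. Outside codimension two, and after an $SL_2$ change of the pair, a real point of it has $Q_1=(t-s)Q_0$. Here $s$ is real, and $Q_0,Q_2$ are everywhere independent. Deform $Q_1$ to $Q_1+\epsilon Q'$, with $[Q_0,Q',Q_2](s)\neq0$.

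For the two signs of $\epsilon$, the projection of $Q_1$ along $Q_2$ passes on opposite sides of the origin. So the two loops differ by a full turn.

At $\epsilon=0$, the map $Q\mapsto Q\cdot P$ has kernel spanned by $Q_0$, and its cokernel is given by evaluation at $s$. So $d\mathcal R/d\epsilon$ is a nonzero multiple of $[Q_0,Q',Q_2](s)$. Both signs therefore change across the hypersurface. ∎

Let $V_d$ be the tuple that contains $d_\nu$ copies of $e_\nu$ for $\nu=1,2,3$.

**Proposition 4.3.** *For odd $k$, the sign of Definition 2.2 is the spinor state. In particular,*
$$W(d,l)=\frac{N(V_d;l)}{d_1!\,d_2!\,d_3!}.$$

*Proof.* The case $k=1$ is clear. For $k\ge3$, the two lemmas show that the signs differ by a factor $\eta(k,l)=\pm1$.

A real curve of class $d$ through a generic configuration meets the toric boundary transversally. It corresponds to $d_1!d_2!d_3!$ points of $M$, one for each labelling of its punctures.

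Take $d=(g,g,1)$. There is exactly one curve, the graph of two rational functions of degree $g$ over the third factor. Along its real part the tangent vector has a nonvanishing third coordinate, and $e_1$ spans the real part of a subbundle of degree $k-1$. So its spinor state is $+1$, and $N(V_d;l)=\eta(k,l)\,g!^2$. This number is nonnegative by Propositions 2.6, 3.2 and 3.3. Hence $\eta(k,l)=1$. ∎

## 5. Proofs of the main results

### 5.1. Proof of Theorem 1.2

Parts (1) and (2), and the inequality $N(V;l)\ge0$, follow from Propositions 2.6, 3.2 and 3.3. For strict positivity we use the following lemma.

**Lemma 5.1.** *Let $l\ge1$. Let $u,v,w$ be independent vectors that occur in $V$, up to sign, $n_u,n_v,n_w$ times. Let $V'$ be obtained by replacing one copy of each by the single vector $u+v+w$. Then*
$$N(V;l)\ge n_un_vn_w\,N(V';l-1).$$

*Proof.* Fix $\xi_1,\dots,\xi_{l-1}$. In a forest of nonzero multiplicity for $V'$, replace the leaf $u+v+w$ by the tree $(((u,q_l),v),w)$. The three new inner edges have vectors $u$, $u+v$ and $u+v+w$. The tuple $V_\Gamma$ is unchanged, and $|\det A_\Gamma|$ is multiplied by $|[u,v,w]|\ge1$.

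If $\xi_l$ lies far enough inside the cone spanned by the three new vectors, all these forests have nonzero multiplicity. Each forest for $V'$ gives $n_un_vn_w$ forests for $V$, and these are all distinct. The other terms of (2.4) are nonnegative. ∎

Let $V$ be admissible with $g\ge1$. We claim that $V'$ can be chosen admissible. This is clear for $g=1$.

For $g\ge2$, at most two lines contain $g$ vectors of $V$. Choose a basis $u,v,w$ from $V$ that meets each of them. The remaining $2g-2$ vectors have at most $g-1$ on any line, so they span at least a plane. The four vectors $u\pm v\pm w$ lie on distinct lines and span $\mathbb R^3$.

If the remaining vectors span a plane, choose one of the four outside it. Otherwise, choose one that avoids the lines containing $g-1$ remaining vectors, of which there are at most two. This proves the claim. Induction on $l$, starting from Proposition 3.4, gives $N(V;l)>0$.

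Finally, let $V$ be inadmissible. If it lies in a plane, every curve lies in a translate of a proper subtorus. If a line contains more than $g$ of its vectors, project along that line. The projected curves have at most $2g$ punctures and depend on at most $2g-1$ parameters. In both cases no curve, real or complex, passes through $2g+1$ generic points. ∎

### 5.2. Proof of Theorem 1.1

For even $k$ the invariant vanishes [Ng, CZ1]. For odd $k\ge3$, the tuple $V_d$ is admissible exactly when $\max d_\nu<k/2$. The theorem follows from Theorem 1.2 and Proposition 4.3. ∎

### 5.3. Proof of Theorem 1.3

Part (1) follows from the last assertion of Proposition 2.6 and from Proposition 4.3.

For part (2), apply Lemma 5.1 $j$ times to $e_1,e_2,e_3$, and then $j$ times to $e_1+e_2+e_3,-e_1,-e_2$. After dividing by the numbers of labellings, we get
$$W\big((d_1+2j,d_2+2j,d_3),\,l+2j\big)\ge j!^2\,W(d,l)\qquad(j\le d_3).$$
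Using this in the three directions gives
$$W\big((n,n,n),l\big)\ge j!^6\,W\big((n-4j,n-4j,n-4j),\,l-6j\big)\qquad(5j\le n,\ 6j\le l).$$

If $l\ge6$, take $j=\min(\lfloor l/6\rfloor,\lfloor n/5\rfloor)$. Since $2l<3n$, we have $j\ge l/15$, and so $j!^6\ge(15e)^{-6j}\,l!/(l-6j)!$. By iteration,
$$W\big((n,n,n),l\big)\ge e^{-O(k)}\,l!\;W\big((n',n',n'),l'\big),\qquad l'\le5,\quad 3n'=r+2l'.$$

If $r=1$, the last factor is at least $1$. If $r\ge3$, arrange $V_{(n',n',n')}$ as the basis $(e_1,e_2,e_3)$ followed by pairs that cycle through $(e_1,e_2)$, $(e_2,e_3)$, $(e_3,e_1)$.

Merge the last $l'$ pairs into the basis, one at a time, using Lemma 5.1. For a pair $(v,w)$, take a basis vector $u\notin\operatorname{span}(v,w)$. At least one of $u\pm(v+w)$ can replace it in the basis. Proposition 3.5 applies to the resulting tuple of length $r$. Its automorphism group is smaller than the original one by a factor at most polynomial in $k$. So the last factor is at least $e^{-O(k)}r!$.

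Since $p!\ge k^pe^{-k}$ for every $p$, we obtain $W(d,l)\ge k^{r+l}e^{-O(k)}$, and $r+l=k-l$.

For the last assertion, fix three of the $k$ marked points of the source. The multihomogeneous Bézout theorem, applied to the other $k-3$ points and the three rational functions, gives $W(d,l)\le\mathrm{GW}_X(d)\le k^{k-3}$. ∎

## 6. Applications

### 6.1. A real del Pezzo threefold of degree 4

Consider $X_0=\{x_1y_1=x_2y_2=x_3y_3\}\subset\mathbb CP^5$, with the real structure $x_\nu\leftrightarrow\bar y_\nu$. It is a toric threefold with six non-real nodes, and its real part is the compact torus. Its fan is spanned by the faces of a cube whose only nonzero lattice points are the vertices $\pm\delta_1,\dots,\pm\delta_4$.

Let $X_4$ be an intersection of two quadrics obtained by a small real smoothing of $X_0$, with the inherited spin structure. Its Welschinger invariants are defined as in [W3] and [Ng, Definition 1.2].

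**Corollary 6.1.** *For odd $k$ and $0\le2l<k$, the Welschinger invariant of $X_4$ in degree $k$ with $l$ conjugate pairs is*
$$\sum_{n_1+\dots+n_4=k}\frac{N(\delta_1^{n_1},\dots,\delta_4^{n_4};\,l)}{n_1!\cdots n_4!}\ >0,$$
*where exponents denote repetitions.*

*Proof.* Curves of degree $k$ through $k$ generic points specialize to stable maps to $X_0$. A component of degree $e$ that meets the torus has at most $2e$ punctures. So it passes through at most $e$ of the points. In case of equality, it meets the boundary transversally in the two-dimensional orbits.

All nonconstant components must attain equality, through disjoint sets of points. Two such components are disjoint, as one sees by translating the points of one of them. So the limit is irreducible and avoids the nodes.

Such curves are regular points of the evaluation map. They therefore deform uniquely and keep their spinor state. Proposition 4.3 gives the formula. Positivity follows from Theorem 1.2, since $(n_i)=(g,g,1,0)$ gives an admissible tuple. ∎

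### 6.2. Computations and further comments

The proof of Proposition 3.2 is an algorithm. Relation (2.3) with $v=w$ expresses $N(2v,R)-4N(v,R)$ through shorter tuples. Doubling the vectors one at a time then gives $(2^{6g}-2^{4g+2})N(V)$. In genus 2 the result is
$$N(v_1,\dots,v_5)=2\sum_{i=1}^5\ \sum_{\{ab|cd\}}[v_i,v_a,v_b]^2\,[v_i,v_c,v_d]^2,$$
where the inner sum runs over the three pairings of the other four indices. Indeed, the right side is symmetric, is homogeneous of degree 12, and satisfies (2.3) by the Plücker relations.

This gives $W((2,2,1),0)=4/4=1$. For $d=(3,2,2)$ and $l=1$, twelve forests contribute to (2.4). Each contributes $N(e_1+e_2+e_3,e_1,e_1,e_2,e_3)=12$, so $W(d,1)=144/24=6$. Both values agree with the tables of [Ng].

We have not determined whether the bound $W(d,l)$ is attained by algebraic configurations when $r\ge5$. We have proved the growth estimate only for the classes $(n,n,n)$.

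## References

- [ACZ] Y. André, P. Corvaja, U. Zannier, *The Betti map associated to a section of an abelian scheme*, Invent. Math. 222 (2020).
- [BG] E. Brugallé, P. Georgieva, *Pencils of quadrics and Gromov–Witten–Welschinger invariants of $\mathbb CP^3$*, Math. Ann. 365 (2016).
- [BM] E. Brugallé, G. Mikhalkin, *Enumeration of curves via floor diagrams*, C. R. Math. Acad. Sci. Paris 345 (2007).
- [BGP] J. Bryan, T. Graber, R. Pandharipande, *The orbifold quantum cohomology of $\mathbb C^2/\mathbb Z_3$ and Hurwitz–Hodge integrals*, J. Algebraic Geom. 17 (2008).
- [CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).
- [CZ1] X. Chen, A. Zinger, *WDVV-type relations for disk Gromov–Witten invariants in dimension 6*, arXiv:1904.04254.
- [CZ2] X. Chen, A. Zinger, *WDVV-type relations for Welschinger's invariants: applications*, arXiv:1809.08938.
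- [CSC] D. Cox, T. Sederberg, F. Chen, *The moving line ideal basis of planar rational curves*, Comput. Aided Geom. Design 15 (1998).
- [De] J.-P. Demailly, *Complex analytic and differential geometry*, online book, 2012.
- [DM] C. Deninger, J. Murre, *Motivic decomposition of abelian schemes and the Fourier transform*, J. Reine Angew. Math. 422 (1991).
- [DGH] V. Dimitrov, Z. Gao, P. Habegger, *Uniformity in Mordell–Lang for curves*, Ann. of Math. 194 (2021).
- [GZ] S. Grushevsky, D. Zakharov, *The zero section of the universal semiabelian variety and the double ramification cycle*, Duke Math. J. 163 (2014).
- [Ho] A. Horn, *A characterization of unions of linearly independent sets*, J. London Math. Soc. 30 (1955).
- [IKS] I. Itenberg, V. Kharlamov, E. Shustin, *Logarithmic equivalence of Welschinger and Gromov–Witten invariants*, Russian Math. Surveys 59 (2004).
- [Ko] J. Kollár, *Examples of vanishing Gromov–Witten–Welschinger invariants*, J. Math. Sci. Univ. Tokyo 22 (2015).
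- [Mi] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005).
- [Ng] T. N. A. Nguyen, *Gromov–Witten and Welschinger invariants of del Pezzo varieties*, Épijournal Géom. Algébrique 10 (2026), Article 4; arXiv:2302.09412.
- [NS] T. Nishinou, B. Siebert, *Toric degenerations of toric varieties and tropical curves*, Duke Math. J. 135 (2006).
- [So] J. Solomon, *Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions*, arXiv:math/0606429.
- [W1] J.-Y. Welschinger, *Spinor states of real rational curves in real algebraic convex 3-manifolds and enumerative invariants*, Duke Math. J. 127 (2005).
- [W2] J.-Y. Welschinger, *Optimalité, congruences et calculs d'invariants des variétés symplectiques réelles de dimension quatre*, arXiv:0707.4317.
- [W3] J.-Y. Welschinger, *Enumerative invariants of strongly semipositive real symplectic six-manifolds*, arXiv:math/0509121.
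- [Ya] A. Yamada, *Precise variational formulas for abelian differentials*, Kodai Math. J. 3 (1980).
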